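\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dr}{\mathrm{d}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\il}{i_{\mathrm{left}}}
\newcommand{\ir}{i_{\mathrm{right}}}
\newcommand{\us}{\underline{s}}
\newcommand{\fcd}{f_{\mathrm{CD}}}
\newcommand{\oh}{\frac12}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Exp}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
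\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{A Short Proof of Ergodicity for Dependent\\ Double Branching Annihilating Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Double branching annihilating random walk with configuration dependent rates was studied by Bal\'azs and Nagy \cite{BN15}. Their main theorem asserts ergodicity, as seen from the leftmost particle, under either of two conditions on the drifts of the walkers. Under the first, attraction, we show that the number of inversions has strictly negative drift outside the one-particle state. The theorem then follows in about a page from Foster's argument, with fewer assumptions, a better constant and an explicit bound on the hitting time. Under the second condition the theorem is false as stated. We give a counterexample, and a corrected condition to which the same short proof applies. We also extend the result by a compactness argument to cases where the drift is negative only for large particle numbers.
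\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\emph{Models.} An odd number of particles sit on $\Zbb$, with charges alternating between positive ($\oplus$) and negative ($\ominus$). They can make two kinds of moves.
\begin{description}
\item[(RW)] A particle steps to a neighboring site.
\item[(BR)] A particle puts a copy of itself on both neighboring sites and reverses its own charge.
\end{description}
Opposite charges on the same site cancel, and the rates may depend on the entire configuration. The particles of this process $\Yb$ mark the boundaries between zeros and ones in a height function $\Xb$. For the heights, (RW) is a voter move and (BR) is an exclusion move. The question is whether $\Yb$ comes back to a single particle in finite mean time.

\bigskip
\noindent\emph{Earlier results.} The constant rate model is due to Sudbury \cite{Sud90}. Cox and Durrett \cite{CD95} studied voter interfaces through the number $\fcd$ of inversions of the heights. Belitsky, Ferrari, Menshikov and Popov \cite{BFMP01} treated voter--exclusion mixtures with constant rates by Foster's criterion, with test functions built from $\fcd$ and a cubic variant of it. They proved ergodicity when the voter part dominates, and also when the exclusion part is symmetric or favors ordering.

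Sturm and Swart \cite{SS08T} found a method for the case when the drift of $\fcd$ is negative only for large particle numbers. It rests on an induction from \cite{SS08V}, which shows that without positive recurrence the particle number is large most of the time. This method was adapted to biased voter models in \cite{SSY19}, and to dependent rates by Bal\'azs and Nagy \cite{BN15}. The latter proof, the only one we know for dependent rates, consists of moment bounds for the width, a generator estimate, and the induction, each round of which involves a coupling.

\bigskip
\noindent\emph{Motivation and results of this paper.} We show that the generator estimate alone proves \cite[Theorem 1]{BN15}. Every negative particle contributes minus its total stepping rate to the drift of $\fcd$. If each of its two stepping rates is at least $\us$, the total is at least $2\us$, while \cite{BN15} uses the bound $\us$. With this factor kept, the hypothesis of the theorem makes the drift negative from three particles on, that is, everywhere except at the singleton. The moment bounds, the coupling and the induction all become unnecessary, and so do the assumptions made for their sake. The strategy is thus that of \cite{BFMP01}. The pairing of consecutive particles in our generator computation comes from \cite{BN15}; we only shorten the bookkeeping.

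The theorem of \cite{BN15} offers two alternative hypotheses, (A4a) and (A4b). Under (A4a) we prove it in full. We do not prove it under (A4b), because there it is false (Proposition \ref{prop:counter}). We prove it instead under a corrected condition (A4c).

The Sturm--Swart induction can also be avoided when there is no factor to spare. This is Theorem \ref{thm:ext}, whose proof is a Krylov--Bogolyubov argument. It views the process from an extreme particle in the product topology, as was done in \cite{SSY19} for a different purpose, and it uses the coupling of \cite{BN15} once. Long range branching is not considered here.

\bigskip
\noindent\emph{Organization of the paper.} Section \ref{sec:models} fixes notation, Section \ref{sec:results} states the assumptions and results, and Section \ref{sec:part} contains examples. All proofs are in Section \ref{sec:proofs}. Subsection \ref{sec:mainproof} is the entire proof of the main theorem and uses nothing from the two subsections after it.

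\section{The models}\label{sec:models}

\subsection{Double branching annihilating random walk}

Let $\Sc$ be the set of finitely supported $\yb\in\{-1,0,+1\}^{\Zbb}$ whose nonzero entries alternate in sign and sum to $+1$. We write $\abs{\yb}=\sum_i\abs{y_i}$ for the particle number, $\il$ and $\ir$ for the extreme occupied sites, and $w(\yb)=\ir-\il+1$ for the width. Exactly $(\abs{\yb}-1)/2$ of the particles are negative.

Fix $\alpha_1,\alpha_2\ge0$. For every occupied site $i$, the process $\Yb$ makes the transitions
\begin{equation}\label{eq:moves}
\begin{aligned}
\yb&\to\yb+y_i(\delta_{i+1}-\delta_i)&&\text{at rate }\alpha_1r_i(\yb),\\
\yb&\to\yb+y_i(\delta_{i-1}-\delta_i)&&\text{at rate }\alpha_1\ell_i(\yb),\\
\yb&\to\yb+y_i(\delta_{i-1}-2\delta_i+\delta_{i+1})&&\text{at rate }\alpha_2b_i(\yb),
\end{aligned}
\end{equation}
where $\delta_i$ is the indicator of $i$ and all rates are finite and nonnegative. The generator is denoted by $\Gr$, and $v_i=r_i-\ell_i$ is called the \emph{drift} of the particle at $i$.

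\begin{remark}
In \cite{BN15} the rates carry the charge as a superscript. Our $r_i$ is $r_i^{\oplus}+r_i^{\ominus}$, the rate of an absent particle being zero, and likewise for $\ell_i$ and $b_i$. This convention is implicit there: without it, (A1) would not bound from below the rates that occur in the generator.

Total charge $-1$ is also allowed in \cite{BN15}. The charge is conserved, and the reflection $y_i\mapsto-y_{-i}$ maps the model and the assumptions for one charge to those for the other. Hence fixing it to be $+1$ loses nothing.
\end{remark}

\subsection{Height function and its inversions}

The height function of $\yb$ is $x_k=\sum_{i<k}y_i\in\{0,1\}$, $k\in\Zbb+\oh$. It equals $0$ far to the left and $1$ far to the right. The pair $(x_{i-\oh},x_{i+\oh})$ reads $01$ at a positive particle and $10$ at a negative one. The three moves in \eqref{eq:moves} respectively flip $x_{i+\oh}$, flip $x_{i-\oh}$, and exchange these two heights. The number of \emph{inversions} is
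\[
\fcd(\yb)=\#\{(k,l):k<l,\ x_k=1,\ x_l=0\}.
\]
If $\abs{\yb}>1$, then the first one and the last zero form an inversion, and each of the $w(\yb)-3$ heights between them forms an inversion with one of the two. So for all $\yb\in\Sc$,
\begin{equation}\label{eq:width}
w(\yb)\le\fcd(\yb)+2.
\end{equation}

Let $\widetilde\Yb$ and $\widetilde\Xb$ be the particles and the heights as seen from $\il$. These processes determine each other, and they are countable Markov chains when the rates are translation invariant. As in \cite{BN15}, \emph{ergodic} means having a unique stationary distribution. The one-particle state is the \emph{singleton}, and $\tau=\inf\{t\ge0:\abs{\Yb(t)}=1\}$ is its hitting time.

\section{Main results}\label{sec:results}

We first recall the assumptions of \cite{BN15}, keeping their labels. They concern all $\yb\in\Sc$ and all occupied sites.
\begin{description}
\item[(A0)] \emph{Translation invariance.} The rates are unchanged when $i$ and $\yb$ are shifted together.
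\item[(A1)] \emph{Random walk rates.} $r_i,\ell_i\ge\us$ for some $\us>0$, and $r_i+\ell_i\le1$.
\item[(A2)] \emph{Branching rates.} For some $\bar d\ge0$,
\begin{equation}\label{eq:bdrift}
\sum_iy_ib_i(\yb)\le\bar d\,\abs{\yb}.
\end{equation}
For each $n$ the $b_i$ are bounded away from zero on $\{\abs{\yb}\le n\}$. Finally, there are constants $B_n$ such that, with $B(N)=\max_{n\le N}nB_n$,
\begin{equation}\label{eq:growth}
b_i(\yb)\le B_{\abs{\yb}},\qquad B_n=O(n),\qquad\sum_{N\geq1}\frac1{B(N)}=\infty.
\end{equation}
\item[(A3)] \emph{Decay of dependence.} If $\yb,\zb\in\Sc$ agree on $[\il(\zb)-L,\infty)$, then at every particle of $\zb$,
\[
\abs{r_i(\yb)-r_i(\zb)}+\abs{\ell_i(\yb)-\ell_i(\zb)}+\abs{b_i(\yb)-b_i(\zb)}\le H(\abs{\yb},L),
\]
where $H(n,L)\to0$ as $L\to\infty$ for each $n$.
\item[(A4)] \emph{Interaction of the walkers.} One of the following holds.
\begin{description}
\item[(A4a)] $v_i\ge v_j$ for any two consecutive particles $i<j$.
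\item[(A4b)] The same is required only when $y_i=+1$ and $y_j=-1$. In addition, the rightmost particle has the smallest $r$ and the largest $\ell$.
\end{description}
\end{description}
Our replacement for (A4b) is the following.
\begin{description}
\item[(A4c)] $v_i=v_j$ for consecutive particles $i<j$ with $y_i=+1$ and $y_j=-1$. In addition, the rightmost particle has the smallest drift.
\end{description}
Theorem 1 of \cite{BN15} asserts that $\widetilde\Yb$ and $\widetilde\Xb$ are ergodic under (A0)--(A4) if $\alpha_1\us>2\alpha_2\bar d$.

\subsection{Positive recurrence of the singleton state}

\begin{theorem}\label{thm:main}
Assume {\rm(A0)}, {\rm(A1)}, \eqref{eq:bdrift}, and either {\rm(A4a)} or {\rm(A4c)}. Suppose that
\[
\gamma:=2\alpha_1\us-3\alpha_2\bar d>0,
\]
which holds in particular when $\alpha_1\us>2\alpha_2\bar d$. Then $\Yb$ does not explode,
\[
\Exp_{\yb}\tau\le\fcd(\yb)/\gamma\qquad(\yb\in\Sc),
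\]
and $\widetilde\Yb$ and $\widetilde\Xb$ are ergodic.
\end{theorem}

Neither (A3) nor the rest of (A2) is assumed. We also obtain \cite[Corollary 1]{BN15}, with explicit constants.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, the law of $\widetilde\Yb(t)$ converges to the stationary distribution $\pi$, and
\[
\sum_{\yb}\abs{\yb}\,\pi(\yb)\le\frac{\alpha_1\us}{\alpha_1\us-\alpha_2\bar d},\qquad
\Exp_{\yb}w(\Yb(t))\le\fcd(\yb)+2+\alpha_1\us\,t.
\]
If $\alpha_2$ and all the $b_i$ are positive, then $\widetilde\Yb$ is irreducible and $\pi$ is everywhere positive.
\end{corollary}

The remaining case of the assertion in \cite{BN15} fails.

\begin{prop}\label{prop:counter}
There are rates satisfying {\rm(A0)--(A3)}, {\rm(A4b)} and $\alpha_1\us>2\alpha_2\bar d$ for which $\widetilde\Yb$ has no stationary distribution.
\end{prop}

\subsection{Extensions}

When (A3) and \eqref{eq:growth} are available, negative drift at large particle numbers is enough.

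\begin{theorem}\label{thm:ext}
Assume $\alpha_1>0$, {\rm(A0)}, {\rm(A1)}, \eqref{eq:growth} and {\rm(A3)}. If there are $c,C>0$ with
\begin{equation}\label{eq:drift}
(\Gr\fcd)(\yb)\le C-c\abs{\yb}\qquad(\yb\in\Sc),
\end{equation}
then $\widetilde\Yb$ is ergodic. Inequality \eqref{eq:drift} holds under {\rm(A4a)} or {\rm(A4c)} whenever $\sum_iy_ib_i(\yb)\le\bar d\abs{\yb}+d_0$ for constants $d_0$ and $\bar d$ with $\alpha_1\us>\alpha_2\bar d$.
\end{theorem}

\section{Particular models}\label{sec:part}

\subsection{Ergodic models}

Of the three families of walking rates listed for (A4b) at the end of \cite[Section 4]{BN15}, the first and the third satisfy (A4c). In both, a positive particle and the negative particle following it receive the same drift. We make no claim about the second family.

For the constant rates $r_i=\ell_i=\oh$ and $b_i=1$ we have $\sum_iy_ib_i=1$. Theorem \ref{thm:ext} with $\bar d=0$ then gives ergodicity for all $\alpha_1>0$ and $\alpha_2\ge0$, recovering the symmetric nearest neighbor case of \cite{BFMP01,SS08T}.

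\subsection{A non-ergodic model}\label{sec:counter}

Let $\alpha_1=\alpha_2=1$, $\eta=10^{-4}$, $\ell_i=\frac14$, and
\begin{equation}\label{eq:counter}
\begin{aligned}
r_i&=\begin{cases}\frac12&\text{if the occupied sites of $[i,\infty)$ are exactly $i,i+1,i+2$,}\\ \frac14&\text{otherwise,}\end{cases}\\
b_i&=\begin{cases}\frac1{10}&\text{if }i=\ir,\\ \eta&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
Then (A0)--(A2) hold with $\us=\frac14$ and $\bar d=B_n=\frac1{10}$, so $\alpha_1\us>2\alpha_2\bar d$. The rates of a particle do not depend on anything to its left, so (A3) holds with $H=0$. Only the third particle from the right can have nonzero drift. That particle is positive and its drift points to the right, hence (A4b) holds, even for non-consecutive pairs.

Lemma 1 of \cite{BN15} claims \eqref{eq:drift} under (A4b), and this is the step that fails. For five particles at $-n-1,-1,0,1,2$, formula \eqref{eq:exact} below gives $\Gr\fcd=n/4+O(1)$.

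\section{Proofs}\label{sec:proofs}

\subsection{The main theorem}\label{sec:mainproof}

\begin{lemma}\label{lem:drift}
Under {\rm(A1)} and either {\rm(A4a)} or {\rm(A4c)},
\[
(\Gr\fcd)(\yb)\le-\alpha_1\us\,(\abs{\yb}-1)+\alpha_2\sum_iy_ib_i(\yb).
\]
\end{lemma}

\begin{proof}
Turning a height from $1$ to $0$ changes $\fcd$ by the number of ones on its left minus the number of zeros on its right. The opposite flip has the opposite effect. So with
\[
S_i=\#\{k<i:x_k=1\}-\#\{k>i:x_k=0\},
\]
the moves of the particle at $i$ change $\fcd$ as follows:
\[
\begin{array}{c|ccc}
&\text{right step}&\text{left step}&\text{branching}\\\hline
y_i=+1&S_i&-S_i&+1\\
y_i=-1&-S_i-1&S_i-1&-1
\end{array}
\]
Therefore
\begin{equation}\label{eq:exact}
\Gr\fcd=\alpha_1\sum_iy_iv_iS_i-\alpha_1\sum_{i:\,y_i=-1}(r_i+\ell_i)+\alpha_2\sum_iy_ib_i.
\end{equation}
The middle sum has $(\abs{\yb}-1)/2$ terms, each at least $2\us$. It remains to see that
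\[
\sum_iy_iv_iS_i=\sum_{k:\,x_k=1}\Big(\sum_{i>k}y_iv_i\Big)-\sum_{k:\,x_k=0}\Big(\sum_{i<k}y_iv_i\Big)
\]
is nonpositive. The particles to the right of a one split into consecutive pairs $\ominus\oplus$, and those to the left of a zero into consecutive pairs $\oplus\ominus$. Under (A4a), each pair contributes at most $0$ to the first bracket and at least $0$ to the second. Under (A4c) the second bracket vanishes. The first, if not empty, telescopes to $v_{\ir}-v_j\le0$, where $j$ is the first particle to the right of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:drift} and \eqref{eq:bdrift}, inequality \eqref{eq:drift} holds with $C=\alpha_1\us$ and $c=\alpha_1\us-\alpha_2\bar d$. Note that $3c-C=\gamma>0$.

Let $\zeta_R$ be the first time that $\fcd$ exceeds $R$. By \eqref{eq:width}, $\widetilde\Yb$ stopped at $\zeta_R$ is a finite Markov chain. So for each bounded stopping time $\sigma\le\zeta_R$, Dynkin's formula gives
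\begin{equation}\label{eq:dynkin}
\Exp_{\yb}\fcd(\Yb(\sigma))+c\Exp_{\yb}\int_0^\sigma\abs{\Yb(u)}\,\dr u\le\fcd(\yb)+C\Exp_{\yb}\sigma.
\end{equation}
Taking $\sigma=t\wedge\zeta_R$ yields $\Prob_{\yb}(\zeta_R\le t)\le(\fcd(\yb)+Ct)/R$. Thus $\zeta_R\to\infty$ a.s., and there is no explosion.

Next take $\sigma=t\wedge\zeta_R\wedge\tau$. Before $\tau$ there are at least three particles, so \eqref{eq:dynkin} gives $\gamma\Exp_{\yb}\sigma\le\fcd(\yb)$. Letting $R,t\to\infty$ proves the bound on $\Exp_{\yb}\tau$.

For $\widetilde\Yb$, the singleton is either absorbing or is left, after an exponential time, for the state of three adjacent particles. It is therefore positive recurrent. As it is reached a.s.\ from every state, there is exactly one stationary distribution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The law converges to $\pi$ because the chain a.s.\ enters the positive recurrent class of the singleton. Put $\sigma=t\wedge\zeta_R$ in \eqref{eq:dynkin} and let $R\to\infty$. By Fatou's lemma,
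\begin{equation}\label{eq:average}
\Exp_{\yb}\fcd(\Yb(t))+c\int_0^t\Exp_{\yb}\abs{\Yb(u)}\,\dr u\le\fcd(\yb)+Ct.
\end{equation}
With \eqref{eq:width} this bounds the width. Dividing by $t$ and using Fatou's lemma again gives $\sum\abs{\yb}\pi(\yb)\le C/c$. Finally, exchanges $10\to01$ sort any height function into that of a singleton, and exchanges $01\to10$ undo them. This gives irreducibility when all branchings have positive rate.
\end{proof}

\subsection{The extension}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The last sentence of the theorem follows from Lemma \ref{lem:drift}. Non-explosion and \eqref{eq:average} were derived from \eqref{eq:drift} alone, so they remain valid. Left steps of the rightmost particle lead from any state to the singleton, hence there is at most one stationary distribution. We construct one.

In this proof configurations are shifted so that $\ir=0$. This only relabels the states of $\widetilde\Yb$; let $P_t$ be the resulting transition kernel. Start from the singleton, and let $\mu_T$ be the law of the process averaged over $[0,T]$. By \eqref{eq:average}, the mean particle number under $\mu_T$ is at most $C/c$. From now on $T\to\infty$ along a sequence on which $\mu_T$ converges weakly, in the compact product space $\{-1,0,+1\}^{\{\dots,-1,0\}}$, to a probability measure $\mu$. The particle number is lower semicontinuous. So $\mu$ is carried by finite alternating configurations $\zb$ with $z_0=1$, though possibly of either parity.

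Let $[\zb]_L$ be the cylinder set of configurations that agree with $\zb$ on $[-L,0]$. Let $[\zb]_{L,N}$ consist of those $\yb\in\Sc$ in it for which $\abs{\yb}\le N$. Markov's inequality gives
\begin{equation}\label{eq:cyl}
\liminf_{T}\mu_T([\zb]_{L,N})\ge\mu(\zb)-\frac{C}{cN}.
\end{equation}

\noindent{\bf Step I (even configurations have no mass).}
Each end of the configuration moves outwards by unit jumps, at rate at most $\alpha_1+\alpha_2B_{\abs{\yb}}=O(\abs{\yb})$. By \eqref{eq:average}, the expected sum of all increases of the width during $[0,T]$ is at most $KT$ for a constant $K$. The initial width is minimal, so the same bound holds for the sum of all decreases.

Let $\abs{\zb}$ be even, $L>w(\zb)$ and $\yb\in[\zb]_{L,N}$. Being odd, $\yb$ has particles to the left of $-L$. Fewer than $w(\zb)$ left steps of the currently rightmost particle remove all particles of $\zb$, and the last of these steps lowers the width by at least $L-w(\zb)$. Each step has rate at least $\alpha_1\us$, while the total rate stays at most $\alpha_1N+\alpha_2B(N)$. So this sequence is performed within unit time with probability at least some $p=p(\zb,N)>0$. Applying this at each time in $[0,T]$ and integrating, we get
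\[
(L-w(\zb))\,p\,T\,\mu_T([\zb]_{L,N})\le K(T+1).
\]
Let $T$, then $L$, then $N$ tend to infinity. By \eqref{eq:cyl}, $\mu(\zb)=0$.

\smallskip
\noindent{\bf Step II ($\mu$ is stationary).}
Fix odd $\zb,\zb'$, and fix $t$, $M$ and $N\ge\abs{\zb}$. We claim that
\begin{equation}\label{eq:feller}
\lim_{L\to\infty}\ \sup_{\yb\in[\zb]_{L,N}}\big|P_t(\yb,[\zb']_M)-P_t(\zb,[\zb']_M)\big|=0.
\end{equation}
Couple the processes started from $\yb$ and $\zb$ so that their common particles make each move together, at the smaller of the two rates. Say that the coupling fails when a common particle moves in only one process.

In either process, the number of branchings is dominated by a pure birth process with rates $\alpha_2B(N+2k)$, $k\ge0$, which does not explode by \eqref{eq:growth}. After $k$ branchings, steps occur at total rate at most $\alpha_1(N+2k)$. Hence for $\varepsilon>0$ there is an $R$, independent of $L$ and $\yb$, such that the pair makes at most $R$ transitions by time $t$ with probability at least $1-\varepsilon$.

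During the first $R$ transitions and before failure, the processes differ only by particles more than $L'=L-w(\zb)-R$ to the left of the common ones. By (A3), failure then occurs at rate at most
\[
(\alpha_1+\alpha_2)(N+2R)\max_{n\le N+2R}H(n,L'),
\]
which tends to $0$ as $L\to\infty$. Once $L'\ge M$, the extra particles lie outside the window $[-M,0]$. This proves \eqref{eq:feller}.

The measures $\mu_TP_t$ and $\mu_T$ differ by at most $t/T$ on any set. For a finite set $F$ of odd configurations, the cylinders $[\zb]_L$, $\zb\in F$, are disjoint for large $L$. So \eqref{eq:cyl} and \eqref{eq:feller} give
\[
\mu([\zb']_M)=\lim_T(\mu_TP_t)([\zb']_M)\ge\sum_{\zb\in F}\Big(\mu(\zb)-\frac{C}{cN}\Big)P_t(\zb,[\zb']_M).
\]
Let $N\to\infty$ and $M\to\infty$, and then let $F$ exhaust the odd configurations. We obtain $\mu(\zb')\ge\sum_{\zb}\mu(\zb)P_t(\zb,\zb')$. By Step I and non-explosion, both sides sum to one over odd $\zb'$. Hence $\mu=\mu P_t$.
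\end{proof}

\subsection{The counterexample}

The idea is that the cluster of the rightmost particle travels to the right. A pair left behind it then needs infinite mean time to disappear.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Take the model of Subsection \ref{sec:counter}, where the assumptions were checked. Every particle moves at total rate at most $1$, so there is no explosion, and $\widetilde\Yb$ is irreducible as in Corollary \ref{cor:main}. Suppose that it has a stationary distribution $\pi$. It is then positive recurrent, and $\Exp_{\yb}\tau<\infty$ for every $\yb$. We will use the function $m(\yb)=\sum_iiy_i$, which branchings do not change.

\smallskip
\noindent{\bf Step I (positive speed).}
Let $A$ be the set of states in which $\ir-1$ is empty, and $E$ the set in which $\ir-1$ and $\ir-2$ are both occupied. A right step of the rightmost particle leads from $A^c$ into $A$, and its branching leads from $A\subset E^c$ into $E$. Only moves of the four rightmost particles can cause an exit from $A$ or from $E$. Balancing the stationary flows gives
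\[
\tfrac14(1-\pi(A))\le4\pi(A),\qquad\tfrac1{10}\pi(A)\le4\pi(E).
\]
Hence $\pi(A)\ge1/17$ and $\pi(E)\ge1/680$.

We have $\Gr m=\sum_iy_iv_i=\frac14\mathbf 1_E$ and $\il\le m\le\ir$. Start from $\delta_0$, and let $\rho$ be the first return to a singleton after the first branching. Each end moves outwards by unit jumps at rate at most $1$, so $\sup_{t\le\rho}\max(\abs{\il},\abs{\ir})$ has mean at most $2\Exp\rho<\infty$. Optional stopping with dominated convergence gives
\[
\Exp m(\Yb(\rho))=\tfrac14\Exp\int_0^\rho\mathbf 1_E(\Yb(t))\,\dr t=\tfrac14\pi(E)\Exp\rho.
\]
The successive cycles are i.i.d.\ up to translation, with integrable maximal displacement. By the strong law of large numbers,
\begin{equation}\label{eq:speed}
\lim_{t\to\infty}\frac{\il(\Yb(t))}{t}=\frac{\pi(E)}4\ge\frac1{2720}>2\eta\qquad\text{a.s.}
\end{equation}

\noindent{\bf Step II (a pair lives long).}
Let $\Zb$ start from $\delta_0-\delta_1$ and follow \eqref{eq:moves} with the constant rates $\frac14,\frac14,\eta$. For $L\ge2$, let $\sigma$ be the first time $t$ at which $\Zb(t)$ is empty or has a particle at a site $i$ with $\abs{i}\ge L+2\eta t$. We show that $\Exp\sigma=\infty$ if $L$ is large.

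Suppose that $\Exp\sigma<\infty$. The number of unit heights $U(t)=-m(\Zb(t))$ is a local martingale with $U(0)=1$, and $0\le U(t)\le2(L+1+2\eta\sigma)$ for $t\le\sigma$. By dominated convergence, $\Exp U(\sigma)=1$.

For $\theta>0$ put $g=e^{\theta\ir}+e^{-\theta\il}$, with $g=0$ on the empty configuration. Each end of $\Zb$ moves outwards by one at rate $\frac14+\eta$. At rate at least $\frac14$ it moves inwards or $\Zb$ becomes empty. So the generator of $\Zb$ maps $g$ to at most $\lambda g$, where
\[
\lambda=(\tfrac14+\eta)(e^\theta-1)+\tfrac14(e^{-\theta}-1)=\eta\theta+O(\theta^2).
\]
Fix $\theta\in(0,\oh)$ with $\lambda\le\frac32\eta\theta$. Then $V(t)=e^{-3\eta\theta t/2}g(\Zb(t))$ is a nonnegative supermartingale, and $\Exp V(\sigma)\le1+e^{\theta}\le3$. Write $a=L+\eta\sigma/2$. If $\Zb(\sigma)$ is empty, then $U(\sigma)=0$. Otherwise $V(\sigma)\ge e^{\theta a}$ and $U(\sigma)\le8a$. Therefore
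\[
1=\Exp U(\sigma)\le24\sup_{a\ge L}ae^{-\theta a},
\]
which is false for large $L$. We fix such an $L$.

\smallskip
\noindent{\bf Step III (conclusion).}
Let $\Yb'$ be a copy of $\Yb$ started from $\delta_M$, independent of $\Zb$. By \eqref{eq:speed}, for large $M$ the event
\[
\Gamma=\{\il(\Yb'(t))\ge L+2\eta t+4\text{ for all }t\ge0\}
\]
has positive probability. Until the two groups first come within distance two, the sum $\Zb+\Yb'$ has exactly the rates of Subsection \ref{sec:counter}. So we may construct $\Yb$, started from $\delta_0-\delta_1+\delta_M$, to equal this sum up to that time. On $\Gamma$ the groups stay further apart before $\sigma$, and $\Zb$ is not empty before $\sigma$. Thus $\tau\ge\sigma$ on $\Gamma$, and by independence
\[
\Exp\tau\ge\Prob(\Gamma)\Exp\sigma=\infty.
\]
This contradicts positive recurrence.
\end{proof}

\end{document}
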